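\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{nt}{Remark}

\newcommand{\da}{\mathbb{A}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ho}{\hat{\mathcal{O}}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hp}{\hat{\mathfrak{p}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Noncommutative reciprocity laws on surfaces:\\ arbitrary ramification and the converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
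\maketitle

\begin{abstract}
We classify central extensions of the group $GL_n$, $n\ge 2$, over the adeles of a normal surface which obey the reciprocity laws around points and along curves. Among the normalized extensions of a given level $D$ there is a universal one. Its kernel is the Kato--Saito class group with modulus $D$, which for a smooth quasi-projective surface is the Chow group of zero-cycles with modulus. For a projective surface over a finite field and a finite kernel, no condition of level or continuity is needed: the extensions correspond bijectively to homomorphisms from the abelianized Galois group of the function field. This is a global form, with arbitrary ramification, of Kapranov's Abelian two-dimensional Langlands correspondence.
\end{abstract}

\section{Introduction}

Our aim is to determine which central extensions of the adelic general linear group of a surface satisfy noncommutative reciprocity laws. Let $X$ be a normal integral surface, over a field or over $\Z$, with function field $F$. Its Parshin--Beilinson adelic ring $\da$ lies in a product of two-dimensional local fields $K_b$, one for each branch $b$ of a curve at a point. It contains the ring $\OO$ of adeles without poles along curves, and the subrings
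$$
\da_{01}\subset\prod_C K_C ,\qquad \da_{02}\subset\prod_x K_x .
$$
Here $K_C$ is the completion of $F$ along a curve $C$, and $K_x=F\cdot\ho_x$ for a point $x$.

For a surface over a perfect field $k$ and an element $a\in F^*$, D.~V.~Osipov \cite{Os2} constructed a central extension of $GL_n(\da)$ by $k^*$. He proved that it splits over every $GL_n(K_x)$, over $GL_n(K_C)$ for projective $C$, and over $GL_n(F)$ for projective $X$. When $k=\mathbb F_q$, its local components correspond, in the sense of M.~Kapranov \cite{K}, to the tamely ramified Kummer extension $F(a^{1/(q-1)})$. The unramified case was treated in \cite{Os1}. In \cite{Os3} the unramified extension was shown to split over the larger groups $GL_n(\da_{01})$ and $GL_n(\da_{02})$.

We allow arbitrary ramification and prove the converse. Let $n\ge2$. We say that a central extension of $GL_n(\da)$ by an Abelian group $A$
\begin{itemize}
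\item is \emph{normalized} if it splits over $\da^*$, placed in the upper left corner;
\item \emph{satisfies the reciprocity laws} if it splits over $GL_n(\da_{01})$ and over $GL_n(\da_{02})$, and hence over all the groups $GL_n(K_x)$, $GL_n(K_C)$, $GL_n(F)$;
\item \emph{has level} $D$, where $D$ is an effective Weil divisor, if its restriction to $GL_n(\OO)$ is the pull-back of a central extension of $GL_n(\OO/\OO(-D))$.
\end{itemize}
Every central extension is uniquely the sum of a normalized one and of one pulled back along the determinant.

In proposition~\ref{p:H2} we show that the normalized extensions form the group $\Hom(K_2(\da),A)$. In theorem~\ref{t:1} we prove that those of level $D$ which satisfy the reciprocity laws form the group
$$
\Hom(\cl(X,D),A),
$$
where $\cl(X,D)$ is the Kato--Saito class group. The ground field, the divisor $D$ and the group $A$ are arbitrary. The local components studied in \cite{Os2} come from particular homomorphisms $\cl(X,D)\to k^*$ with $D$ reduced.

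For a projective surface over a finite field we also remove the condition on the level. We prove in theorem~\ref{t:2} that, for $A$ of finite exponent, \emph{all} normalized extensions which satisfy the reciprocity laws form the group
$$
\Hom(\Gal(F^{\rm ab}/F),A)
$$
of abstract homomorphisms. An extension has a level exactly when the homomorphism is continuous.

Reciprocity laws for symbols, including wild ones, are known \cite{KS1,OZ,BGW}. Central extensions by $K_2$-groups of adelic rings were used in \cite{CPT} to study the second Chern class. The idea of describing Abelian coverings of a surface by $K_2$-adeles is due to A.~N.~Parshin \cite{Pa}. We rely on the class field theory of K.~Kato and S.~Saito \cite{KS2} and do not reprove it. In place of the categorical constructions of \cite{Os2} we use the Pierce stalks of the ring $\da$ and an action on the Bruhat--Tits building. This handles all $n\ge2$ at once, including Kapranov's case $n=2$.

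Here is the plan. In \S\,\ref{s:2} we fix notation and recall the class group. In \S\,\ref{s:3} we compute $H^2(GL_n(\da),A)$. In \S\,\ref{s:4} we present the class group as a quotient of $K_2(\da)$. Theorems~\ref{t:1} and~\ref{t:2} are proved in \S\,\ref{s:5} and \S\,\ref{s:6}.

\section{Reminder on adeles and class field theory}\label{s:2}

Throughout, $X$ is a normal integral separated two-dimensional scheme of finite type over a field or over $\Z$. Points are closed, and curves are integral and closed. For every curve $C$ we fix a uniformizer $t=t_C\in F$. The residue field $k(C)$ is infinite. We write $K_2$ and $A$ additively.

For a point $x$ let $\oo_x\subset\oo_x^h\subset\ho_x$ be the local ring, its henselization and its completion. The ring $K_x$ contains the field $F_x=F\cdot\oo_x^h=\Frac\oo^h_x$. A \emph{branch} $b$ with centre $x$ is a height one prime $\pp\subset\oo_x^h$. It lies on a unique curve $C$, and we write $b|x$ and $b|C$. By excellence, $\hp=\pp\ho_x$ is prime, and these are all the height one primes of $\ho_x$ which contain a nonzero element of $\oo_x$. Let $K_b$ be the completion of $\Frac\ho_x$ at $\hp$, and $\oo_b$ its valuation ring. The element $t_C$ is a uniformizer of $K_b$.

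Let $\OO_C$ be the ring of families $(f_b)\in\prod_{b|C}\oo_b$ such that, for every $j$, we have $f_b\in\ho_x+t^j\oo_b$ for almost all $b$, where $x$ is the centre of $b$. This ring is $t$-adically complete, $t^j\OO_C=\OO_C\cap\prod t^j\oo_b$, and $\OO_C/t$ is the usual ring of adeles of the normalization of $C$. Put
$$
\da_C=\OO_C[1/t],\qquad \OO=\prod_C\OO_C,\qquad \da_1=\prod_C\oo_{K_C},\qquad \da_2=\prod_x\ho_x .
$$
The ring $\da$ is the restricted product of the $\da_C$ with respect to the $\OO_C$, and $\da_{01}=F\cdot\da_1$, $\da_{02}=F\cdot\da_2$ (see \cite{H}). Every set $\Delta$ of branches defines a direct factor $\da_\Delta$ of $\da$. For an effective divisor $D=\sum m_CC$ we put $\OO(-D)=\prod t_C^{m_C}\OO_C$, and $m_b=m_C$ for $b|C$.

For a discretely valued field $L$ with uniformizer $t$ and for $m\ge0$, let $V^m(L)\subset K_2(L)$ be generated by the symbols $\{u,w\}$ with $u,w\in\oo_L^*$ and $u\equiv1 \bmod t^m$. The next lemma is standard.

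\begin{lem}\label{l:V}
1) Let $t$ be a non-zero-divisor in the Jacobson radical of a ring $O$, and let $u\in1+t^{m+2}O$. Then $\{u,t\}=\{w,1-tw\}$ in $K_2(O[1/t])$ for some $w\in1+t^{m+1}O$.

2) The class of $\{f,g\}$ in $K_2(L)/V^m(L)$ depends only on $f$ and $g$ modulo $1+t^{m+2}\oo_L$. The group $K_2(L)/V^m(L)$ does not change when $L$ is replaced by its completion.
\end{lem}
\begin{proof}
1) Define $w$ by $u(1-t)=1-tw$, and use $\{1-t,t\}=\{1-tw,tw\}=0$.

2) The first claim follows from 1). Hence, for $f,g$ in the completion, the class of $\{f',g'\}$ is the same for all $f',g'\in L^*$ close enough to $f,g$. It is bimultiplicative and satisfies the Steinberg relation, so it defines the inverse map by Matsumoto's theorem.
\end{proof}

The Kato--Saito class group is $\cl(X,D)=H^2_{\rm Nis}(X,\mathcal K_2^M(\oo_X,\oo_X(-D)))$. Let $V_b\subset K_2(F_x)$ be the subgroup $V^{m_b}$ for the valuation $b$. The coniveau spectral sequence (see \cite[\S\,1.6]{KS2}, \cite{Ke}) and lemma~\ref{l:V} give the presentation
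\begin{equation}\label{e:cl}
\begin{gathered}
\cl(X,D)=\coker\Big(\bigoplus_C K_2(F)\lto\bigoplus_x\cl_x\Big),\\
\cl_x=\coker\Big(K_2(F_x)\lto\bigoplus_{b|x}K_2(F_x)/V_b\Big).
\end{gathered}
\end{equation}
Here the summand with index $C$ is mapped diagonally to the components $b|C$.

We shall use the following results of class field theory. Suppose that $X$ is projective over $\Z$ (for example, over a finite field) and that $F$ admits no ordering. Put $G=\Gal(F^{\rm ab}/F)$. By \cite[Th.~9.1]{KS2}, the local reciprocity maps, restricted to the groups $K_2(F_x)$, induce an isomorphism of profinite groups
\begin{equation}\label{e:KS}
\varprojlim_{D,\,r}\ \cl(X,D)/r\ \cong\ G .
\end{equation}
For a continuous character $\chi$ of $G$, let $\chi_b$ be its composition with the local reciprocity map $K_2(K_b)\to G$. Then (see \cite{KS1,KS2}):
\begin{itemize}
\item there is a divisor $D$ such that $\chi_b(V^{m_b}(K_b))=0$ for all $b$;
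\item $\sum_{b|x}\chi_b=0$ on $K_2(K_x)$, and $\sum_{b|C}\chi_b=0$ on $K_2(K_C)$;
\item if $\chi$ is tame along $C$, then it is unramified along $C$ if and only if $\chi_b(V^0(K_b))=0$ for all $b|C$.
\end{itemize}

\section{Some calculations in group homology}\label{s:3}

Let $E_n(R)$ be the group generated by the elementary matrices. Call a commutative ring $R$ \emph{elementary} if $SL_n(R)=E_n(R)$ for all $n\ge2$, and there is $\lambda\in R^*$ with $\lambda^2-1\in R^*$. Then $SL_n(R)$ is perfect. Put
$$\Phi_n(R)=H_2(SL_n(R),\Z)_{R^*}.$$
The Hochschild--Serre spectral sequence for $GL_n(R)=SL_n(R)\rtimes R^*$ gives $H_1(GL_n(R))=R^*$ and $H_2(GL_n(R))=H_2(R^*)\oplus\Phi_n(R)$. By universal coefficients,
\begin{equation}\label{e:H2}
H^2(GL_n(R),A)=H^2(R^*,A)\oplus\Hom(\Phi_n(R),A),
\end{equation}
functorially in $R$. The second summand consists of the normalized extensions.

Let $c(f,g)\in\Phi_n(R)$ be the class of the commuting pair $\diag(g,1,\dots,1)$, $\diag(1,f,1,\dots,1)$. It is bimultiplicative. Conjugation by permutation matrices shows that, in the normalized extension given by $\phi:\Phi_n(R)\to A$, the commutator of lifts of two diagonal matrices is
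\begin{equation}\label{e:comm}
\langle\diag(g_1,\dots,g_n),\diag(f_1,\dots,f_n)\rangle=\sum_{i\ne j}\phi(c(f_j,g_i)).
\end{equation}
Since $R^*$ acts trivially on $K_2(R)=H_2(SL(R))$, we have $K_2(R)=\varinjlim\Phi_n(R)$. By \eqref{e:comm}, the map $\sigma_n:\Phi_n(R)\to K_2(R)$ sends $c(f,g)$ to $\{f,g\}$.

If $R$ is local with infinite residue field, then $\sigma_n$ is bijective for all $n\ge2$, and $K_2(R)=K_2^M(R)$; see \cite[Th.~3.25]{NS}. We pass to the next class of rings by the method of amalgams of Ihara, Serre and Soul\'e.

\begin{lem}\label{l:build}
Let $O$ be a local ring, and let $t$ be a non-zero-divisor in its maximal ideal such that $O/t$ is a valuation domain. Put $R=O[1/t]$, and let $n\ge2$.

1) We have $SL_n(R)=E_n(R)$.

2) If the residue field of $O$ is infinite, then $\sigma_n$ is bijective for $R$, and $K_2(R)$ is generated by the symbols $\{u,w\}$ and $\{u,t\}$ with $u,w\in O^*$.
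\end{lem}
\begin{proof}
1) The function $v(f)=\sup\{j: f\in t^jO\}$ is a valuation $R\to\Z\cup\{\infty\}$, and $O=\{f: v(f)\ge0\}$. It induces a discrete valuation on $L=\Frac(R/v^{-1}(\infty))$ with residue field $\Frac(O/t)$. The group $SL_n(R)$ acts on the Bruhat--Tits building of $SL_n(L)$, preserving types. The stabilizers of the vertices of the standard chamber are
$$
P_i=\delta_i\,SL_n(O)\,\delta_i^{-1},\qquad \delta_i=\diag(t,\dots,t,1,\dots,1),\qquad 0\le i<n,
$$
where $t$ occurs $i$ times.

The chambers which contain a given vertex correspond to the complete flags in $\Frac(O/t)^n$. The group $SL_n(O)$ is transitive on these flags, because it maps onto $SL_n(O/t)$ and $O/t$ is a valuation ring. Any two chambers are joined by a gallery, so $SL_n(R)$ is transitive on chambers. The building is contractible. Hence, by \cite{So}, $SL_n(R)$ is the sum of the $P_i$ amalgamated along the $P_i\cap P_j$. Each $P_i$ is generated by elementary matrices, and 1) follows.

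2) Let $\phi:\Phi_n(R)\to A$ vanish on the image of $\Phi_n(O)$. The corresponding extension has a unique splitting $s_0$ over the perfect group $P_0$. Conjugation by $\delta_i$ gives a splitting $s_i$ over $P_i$. Consider the homomorphisms $\epsilon_{ij}=s_js_i^{-1}:P_i\cap P_j\to A$.

After conjugation by $\delta_i^{-1}$ and a permutation, $P_i\cap P_j$ becomes the group of matrices in $SL_n(O)$ which are block triangular modulo $t$. By Gaussian elimination it is generated by the elementary and diagonal matrices which it contains. The elementary ones are commutators in this group, since $\lambda^2-1\in O^*$ for some $\lambda\in O^*$. So $\epsilon_{ij}$ vanishes on them. For a diagonal matrix $h\in SL_n(O)$ we have $\epsilon_{ij}(h)=\langle\delta_j\delta_i^{-1},h\rangle$. We draw two conclusions.

First, suppose that $\phi$ also kills $c(u,t)$ for all $u\in O^*$. Then all $\epsilon_{ij}$ vanish by \eqref{e:comm}. The $s_i$ glue to a splitting over $SL_n(R)$, and so $\phi=0$. Thus every element of $\Phi_n(R)$ has the form $\xi+c(u,t)$, with $u\in O^*$ and $\xi$ in the image of $\Phi_n(O)$. This holds for all $n$. Therefore $K_2(R)$ has the stated generators, and $\sigma_n$ is onto.

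Second, let $u=1+ta$ with $a\in O$. The identity
$$
e_{12}(ta)\,e_{21}(1)=e_{21}(u^{-1})\,\diag(u,u^{-1},1,\dots,1)\,e_{12}(tau^{-1})
$$
holds in $P_0\cap P_1$. Applying $\epsilon_{01}$, we get $\phi(c(u,t))=0$ for every $\phi$ which vanishes on the image of $\Phi_n(O)$. Hence $c(u,t)$ lies in this image.

Now let $\sigma_n(\xi+c(u,t))=0$. The tame symbol of $L$ shows that $u\in1+tO$. So our element comes from $\Phi_n(O)=K_2(O)$, and it remains to prove that $K_2(O)\to K_2(R)$ is injective.

By the localization theorem \cite[V.7.1]{W}, the kernel is the image of $K_2(\mathcal H)$. Here $\mathcal H$ is the category of $O$-modules which are killed by a power of $t$ and have a finite resolution by finitely generated projective modules. The $O$-module $O/t$ is coherent, hence so are the modules $O/t^j$. Thus the finitely presented $O$-modules killed by a power of $t$ form an Abelian category. Each of them has a finite filtration whose quotients are finitely presented $O/t$-modules, and these have finite free resolutions of length one over $O/t$. So this Abelian category equals $\mathcal H$, and d\'evissage and resolution give $K_2(\mathcal H)=K_2(O/t)$. The map $K_2(O)\to K_2(O/t)$ is onto, since the target is generated by symbols. Its composition with the transfer is multiplication by $[O/t]=0\in K_0(O)$. Hence the transfer is zero, as required.
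\end{proof}

\begin{lem}\label{l:Kx}
The ring $K_x$ is elementary for every point $x$, singular or not.
\end{lem}
\begin{proof}
By induction on $n$, it suffices to reduce a unimodular row $a=(a_1,\dots,a_n)$ to $(1,0,\dots,0)$ by elementary and diagonal matrices. We may assume that $a_i\in\ho_x$. The ideal $I=(a_1,\dots,a_n)\subset\ho_x$ contains a nonzero element of $\oo_x$, so the height one primes which contain it come from branches. Hence there is a divisorial ideal $J\subset\oo_x^h$ such that $I\subset J\ho_x$, with a quotient of finite length.

Therefore we can choose $a'_i\in J$ with $a_i'-a_i\in\mm I$, where $\mm$ is the maximal ideal of $\ho_x$. Then $a'=ag$ for a matrix $g\equiv1\bmod\mm$, and $a'$ has entries in the field $F_x$. It remains to note that $GL_n(\ho_x)$ and $GL_n(F_x)$ are generated by elementary and diagonal matrices.
\end{proof}

\begin{prop}\label{p:H2}
The rings $\da$, $\OO$, $\OO/\OO(-D)$, $\da_{01}$, $\da_{02}$ are elementary. For the first three, $K_2$ is generated by symbols and $\sigma_n$ is bijective for all $n\ge2$. In particular,
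$$
H^2(GL_n(\da),A)=H^2(\da^*,A)\oplus\Hom(K_2(\da),A).
$$
The group $K_2(\da_C)$ is generated by the symbols $\{u,w\}$ and $\{u,t\}$ with $u,w\in\OO_C^*$.
\end{prop}
\begin{proof}
The \emph{stalks} of a ring $R$, in the sense of Pierce \cite{Pi}, are the rings $R_{\mathfrak u}=\varinjlim_{e\in\mathfrak u}eR$, where $\mathfrak u$ is an ultrafilter of idempotents. Let $\Psi$ be a functor which commutes with finite products and filtered colimits. Then $e\mapsto\Psi(eR)$ is a sheaf on the space of ultrafilters, with stalks $\Psi(R_{\mathfrak u})$. Every open cover of this space is refined by a finite partition. So a map between such functors is injective or surjective for $R$ if it is so for all the stalks. This applies to $SL_n$, $E_n$, $K_2$ and the subgroups generated by symbols. By the K\"unneth formula it also applies to $\Phi_n$ on elementary rings.

Let $R$ be one of the rings $\OO$, $\OO/\OO(-D)$, $\da_1$, $\da_{01}$, $\da_2$, or a direct factor of one of them. For every $f\in R$ there is a decomposition $R=R'\times R''$ such that $f$ is invertible in $R'$ and $1-f$ is invertible in $R''$. (For $\OO_C$ this is checked modulo $t$, in the adeles of a curve.) Hence the stalks of $R$ are local. Except in the case of $\da_2$, their residue fields are infinite, because $\da_1$ contains an infinite sequence with invertible differences. This settles the rings $\OO$, $\OO/\OO(-D)$ and $\da_{01}$.

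The stalks of $\da_C$ are the rings $O[1/t]$, where $O$ is a stalk of $\OO_C$. The ring $O/t$ is a valuation domain. Indeed, for $f,g\in\OO_C/t$ we can split the set of branches in two parts so that $f$ divides $g$ on one part and $g$ divides $f$ on the other. If $fg=0$, we can split it so that $f=0$ on one part and $g=0$ on the other. Thus lemma~\ref{l:build} applies. This settles $\da_C$. It also settles $\da$, which is the filtered union of the rings $\prod_{C\in S}\da_C\times\prod_{C\notin S}\OO_C$ with $S$ finite.

Finally, every finite subset of $\da_{02}$ lies in a subring
$$
\prod_{x\in T}K_x\ \times\ \Big(\prod_{x\in Y\setminus T}\ho_x\Big)[1/\tau]\ \times\prod_{x\notin Y\cup T}\ho_x .
$$
Here $Y$ is a reduced divisor, $T$ is the finite set of singular points of $X$ and of $Y$, and $\tau$ is a family of local equations of $Y$. We have $SL_n=E_n$ for the first factor by lemma~\ref{l:Kx}, and for the third because its stalks are local. For the second we use part 1) of lemma~\ref{l:build}, since an ultraproduct of the discrete valuation rings $\ho_x/\tau_x$ is a valuation domain. As $\da_{02}$ contains the infinite field $F$, it is elementary.
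\end{proof}

\section{Symbols with values in the class group}\label{s:4}

We fix $D$. The presentation \eqref{e:cl} uses henselian rings, while the adeles use complete ones, so we first compare the two.

\begin{prop}\label{p:loc}
The maps $K_2(F_x)\to\cl(X,D)$ attached to the branches in \eqref{e:cl} extend to homomorphisms $\rho_b:K_2(K_b)\to\cl(X,D)$ such that
\begin{itemize}
\item[(i)] $\rho_b(V^{m_b}(K_b))=0$;
\item[(ii)] $\sum_{b|x}\rho_b=0$ on $K_2(K_x)$;
\item[(iii)] $\sum_{b|C}\rho_b=0$ on $K_2(K_C)$;
\end{itemize}
the sums being finite on every element. Conversely, let $\phi_b:K_2(K_b)\to A$ satisfy (i), satisfy (ii) on the symbols of units of $K_x$, and satisfy (iii) on $K_2(F)$. Then $\phi_b=\phi\rho_b$ for a unique homomorphism $\phi:\cl(X,D)\to A$.
\end{prop}
\begin{proof}
An element of $K_2(K_x)$ is defined over $\ho_x[1/f]$ for some nonzero $f\in\oo_x$, so it lies in $V^0(K_b)$ for almost all $b|x$. Let $\cl'_x$ be the quotient of $\bigoplus_{b|x}K_2(K_b)/V^{m_b}(K_b)$ by the symbols of units of $K_x$, and let $\cl_x''$ be its quotient by $K_2(K_x)$. We claim that the maps $\cl_x\to\cl'_x\to\cl''_x$ are bijective. The proposition follows from this claim and \eqref{e:cl}, because $K_2(K_C)$ is generated by $K_2(F)$ and $V^{m_C}(K_C)$ by lemma~\ref{l:V}.

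\emph{The map $\cl_x\to\cl_x'$ is surjective.} We adapt an approximation argument from \cite{KS2,Ke}. Let $b$ be given by $\pp$, let $s\in\oo_x^h\setminus\pp$ be a non-unit, and put $j=m_b+2$. Then
\begin{equation}\label{e:appr}
K_b^*=F_x^*\cdot(1+s\ho_x)\cdot(1+t^j\oo_b).
\end{equation}
Indeed, $\oo_b/t^j=(\ho_x/\hp^{(j)})[1/s]$, so it suffices to treat $f\in\ho_x\setminus\hp$. The ideal $sf\ho_x+\hp^{(j)}$ is open. Hence some element of $\oo_x^h$ is congruent modulo $\hp^{(j)}$ to $f(1+sa)$ with $a\in\ho_x$. This proves \eqref{e:appr}.

Consider the class in $\cl'_x$ of a symbol $\{f,g\}\in K_2(K_b)$. By \eqref{e:appr} and lemma~\ref{l:V} we may assume that $g\in K_x^*$. Choose $s$ of order at least $m_{b'}+2$ along each branch $b'\ne b$ at $x$ for which $m_{b'}>0$ or $g\notin\oo_{b'}^*$. For $h\in1+s\ho_x$, the symbol $\{h,g\}$ lies in $V^{m_{b'}}(K_{b'})$ for all $b'\neq b$. So its $b$-component is zero in $\cl_x'$. By \eqref{e:appr} we may therefore assume that $f\in F_x^*$. The same argument, with the roles of $f$ and $g$ exchanged, moves $g$ into $F_x^*$.

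\emph{The map $\cl_x\to\cl_x''$ is injective.} Let $\xi_b\in K_2(F_x)$ be zero for almost all $b|x$, and let $\alpha\in K_2(K_x)$ satisfy $\alpha-\xi_b\in V^{m_b}(K_b)$ for all $b|x$. Choose a nonzero $f\in\oo_x$ such that $\alpha$ is defined over $\ho_x[1/f]$, all $\xi_b$ are defined over $\oo^h_x[1/f]$, and $f$ vanishes along every $b$ with $m_b>0$ or $\xi_b\ne0$. For each of the finitely many $b$ along which $f$ vanishes, lemma~\ref{l:V} gives a relation
$$
\alpha-\xi_b=\sum_i\{u_i,w_i\}\quad\text{in } K_2(\Frac\ho_x),
$$
where $u_i,w_i$ are units at $\hp$ and $u_i\in1+\pp^{m_b}(\ho_x)_{\hp}$.

The functor $K_2$ commutes with filtered colimits. So there are a finitely generated $\oo_x^h$-subalgebra $B\subset\ho_x$ and elements $h_b\in B\setminus\hp$ with the following properties: $\alpha$ is defined over $B[1/f]$; the $u_i,w_i$ are units of $B[1/h_b]$; $u_i\in1+\pp^{m_b}B[1/h_b]$; and the relation holds over $B[1/fh_b]$. By Artin approximation \cite[Th.~1.10]{A}, there is an $\oo_x^h$-homomorphism $\theta:B\to\oo_x^h$ congruent to the inclusion modulo any given power of the maximal ideal. The ideals $\hp$ are closed, so we can arrange that $\theta(h_b)\notin\pp$ for each of our branches. Then $\theta(\alpha)\in K_2(\oo_x^h[1/f])$ satisfies $\theta(\alpha)-\xi_b\in V_b$ for all $b|x$. Hence $(\xi_b)$ is zero in $\cl_x$.
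\end{proof}

We introduce two subgroups of $K_2(\da)$. Let $Q$ be generated by the symbols of units of $\da_{01}$ and the symbols of units of $\da_{02}$. Let $V(D)$ be generated by the symbols $\{u,w\}$ with $u,w\in\OO^*$ and $u-1\in\OO(-D)$. For $\xi\in K_2(\da)$ we denote by $\xi_\Delta$ its projection to the direct summand $K_2(\da_\Delta)$. The projection of a symbol is obtained by replacing its entries by $1$ outside $\Delta$.

\begin{prop}\label{p:class}
For every $\xi\in K_2(\da)$ the sum $\rho_D(\xi)=\sum_b\rho_b(\xi_b)$ is finite. The homomorphism $\rho_D$ vanishes on the images of $K_2(\da_{01})$ and $K_2(\da_{02})$, and it induces an isomorphism
$$
K_2(\da)/(Q+V(D))\ \cong\ \cl(X,D).
$$
\end{prop}
\begin{proof}
Call $\xi$ \emph{negligible} if $\xi\in Q+V(D)$ and $\rho_b(\xi_b)=0$ for all $b$. Elements of $V(D)$ are negligible. Further negligible elements arise as follows.

\smallskip
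$(*)$ \emph{Let $Y$ be a reduced divisor which contains a curve $C$ and the support of $D$. Suppose that each of $f,g$ is either a unit of $\da_2$ or a rational function with divisor supported in $Y$. Let $\Delta$ be a set of branches on $C$, each of which is the only branch of $Y$ at its centre. Then $\{f,g\}_\Delta$ is negligible.}
\smallskip

Indeed, let $\Delta'$ be the set of all other branches with the same centres. Then $\{f,g\}_{\Delta\cup\Delta'}\in Q$ and $\{f,g\}_{\Delta'}\in V(D)$, and the $\rho_b$ vanish by (i) and (ii). Note that, for given $Y$, almost all branches on $C$ are allowed in $\Delta$.

We show that every $\xi$ is the sum of a negligible element and an element of $\bigoplus_bK_2(K_b)$. By proposition~\ref{p:H2}, the group $K_2(\da)$ is generated by $V(D)$ and by the symbols $\{u,w\}$, $\{u,t\}$ in the groups $K_2(\da_C)$, where $u,w\in\OO_C^*$. Let $Y$ contain $C$, $D$ and the divisor of $t$. By the definition of $\OO_C$, on a cofinite set $\Delta$ as in $(*)$ the elements $u,w$ are congruent modulo $t^{m_C+2}$ to units of $\da_2$. By lemma~\ref{l:V}, replacing $u,w$ by these units changes $\{u,w\}_\Delta$ and $\{u,t\}_\Delta$ by elements of $V(D)$. Now $(*)$ applies.

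Thus the sum defining $\rho_D$ is finite. Grouping its terms by curves or by points, we see from (iii) and (ii) that $\rho_D$ kills $K_2(\da_{01})$ and $K_2(\da_{02})$.

Put $A=K_2(\da)/(Q+V(D))$, and let $\phi_b:K_2(K_b)\to A$ be the natural maps. We have just seen that their images generate $A$. They clearly satisfy (i). If $f,g\in K_x^*$, then $\{f,g\}$, placed at the branches with centre $x$, lies in $Q$. It differs from a finite sum of its components by an element of $V(D)$, and this gives (ii) on symbols. If $f,g\in F^*$, then $\{f,g\}$, placed at the branches on $C$, lies in $Q$. Applying $(*)$ to a cofinite set $\Delta$ and to its one-element subsets, we get (iii) on $K_2(F)$. So proposition~\ref{p:loc} gives a surjection $\phi:\cl(X,D)\to A$. Since $\rho_D\phi$ is the identity, the proof is complete.
\end{proof}

\section{The universal central extension}\label{s:5}

By proposition~\ref{p:H2}, the homomorphism $\rho_D$ defines a normalized central extension
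\begin{equation}\label{e:univ}
1\lto\cl(X,D)\lto\widehat{GL_{n,D}(\da)}\lto GL_n(\da)\lto1 .
\end{equation}
We regard a splitting over $\da^*$ as part of its structure. It is then unique up to a unique isomorphism, because $H_1(GL_n(\da))=\da^*$.

\begin{Th}[Noncommutative reciprocity laws and their converse]\label{t:1}
Let $X$ be a normal integral separated two-dimensional scheme of finite type over a field or over $\Z$. Let $D$ be an effective Weil divisor on $X$, and let $n\ge2$.
\begin{itemize}
\item[1)] The extension \eqref{e:univ} has level $D$. It splits canonically over $GL_n(\da_{01})$ and over $GL_n(\da_{02})$, and the two splittings agree on $GL_n(F)$. In particular, it splits over $GL_n(K_x)$ for every point $x$ and over $GL_n(K_C)$ for every curve $C$.
\item[2)] Let $A$ be any Abelian group. Every normalized central extension of $GL_n(\da)$ by $A$ which has level $D$ and satisfies the reciprocity laws is the push-out of \eqref{e:univ} along a unique homomorphism $\cl(X,D)\to A$.
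\end{itemize}
\end{Th}
\begin{proof}
1) Let $R$ be $\da_{01}$, $\da_{02}$ or $F$. This ring is elementary, and the map $\Phi_n(R)\to K_2(\da)$ factors through $K_2(R)$. By \eqref{e:H2} and proposition~\ref{p:class}, the extension splits over $GL_n(R)$. Since $H_1(GL_n(R))=R^*$, exactly one splitting extends the given one over $R^*$. This uniqueness also gives the agreement on $GL_n(F)$.

The map $K_2(\OO)\to K_2(\OO/\OO(-D))$ is onto, and its kernel is generated by the symbols which define $V(D)$. Indeed, this can be checked on the stalks of $\OO$, where it is the corresponding property of Milnor $K_2$ of local rings \cite[Lemma~1.3.1]{KS2}. So the restriction of $\rho_D$ to $K_2(\OO)$ factors through $K_2(\OO/\OO(-D))$. By \eqref{e:H2}, the extension has level $D$.

2) By proposition~\ref{p:H2} the extension is given by a homomorphism $\phi:K_2(\da)\to A$. The value $\phi\{f,g\}$ is the commutator of lifts of $\diag(g,1,\dots,1)$ and $\diag(1,f,1,\dots,1)$. The reciprocity laws therefore give $\phi(Q)=0$. The level condition gives $\phi(V(D))=0$, since for the generators of $V(D)$ the second matrix becomes trivial modulo $\OO(-D)$. It remains to apply proposition~\ref{p:class}.
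\end{proof}

For a smooth quasi-projective surface over any field, $\cl(X,D)$ is isomorphic to the Chow group $CH_0(X|D)$ of zero-cycles with modulus \cite[Th.~1.1]{BKS}. We obtain the following.

\begin{cor}\label{c:chow}
On a smooth quasi-projective surface, the normalized extensions by $A$ which have level $D$ and satisfy the reciprocity laws form the group $\Hom(CH_0(X|D),A)$.
\end{cor}

\begin{cor}\label{c:gal}
Let $X$ be projective over $\Z$, let $F$ admit no ordering, and let $A$ be finite. The normalized extensions by $A$ which have some level and satisfy the reciprocity laws correspond bijectively to the continuous homomorphisms $\chi:G\to A$. The restriction of the extension to $GL_n(K_b)$ is given by the local symbol $\chi_b:K_2(K_b)\to A$, as in Kapranov's local correspondence.
\end{cor}
\begin{proof}
By the uniqueness in proposition~\ref{p:loc}, the maps $\rho_D$ are compatible as $D$ grows. So the first claim follows from theorem~\ref{t:1} and \eqref{e:KS}. The $\chi_b$ satisfy (i)--(iii) for large $D$, hence $\chi_b=\phi\rho_b$ for some $\phi$. Restricting to the groups $K_2(F_x)$, we see that $\phi$ corresponds to $\chi$ under \eqref{e:KS}.
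\end{proof}

\begin{nt}
Let $X$ be proper over a perfect field $k$, let $a\in F^*$, and let $D$ be the reduced support of the divisor of $a$. Denote by $k_b$ the last residue field of $K_b$. By Parshin's reciprocity laws for the two-dimensional tame symbol, the maps $\{f,g\}\mapsto{\rm Nm}_{k_b/k}(f,g,a)_{K_b}$ satisfy (i)--(iii). They define a homomorphism $\cl(X,D)\to k^*$. The push-out of \eqref{e:univ} has the same restriction to every $GL_n(K_b)$ as the extension of \cite{Os2}. For a non-proper surface one restricts from a normal compactification.

More generally, let $X$ be smooth and projective, and let $a$ be a rational map from $X$ to a smooth commutative algebraic group $J$. By \cite[Th.~4.1.1]{KSY}, the map $x\mapsto{\rm Tr}_{k(x)/k}\,a(x)$ factors through some $CH_0(X|D)$. Corollary~\ref{c:chow} then gives an extension by $J(k)$ which satisfies the reciprocity laws. Groups of Witt vectors provide wildly ramified examples.
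\end{nt}

\begin{nt}
Part 2) of the theorem fails if splittings are required only over the separate groups $GL_n(K_x)$, $GL_n(K_C)$ and $GL_n(F)$. Indeed, fix a curve $C_0$. The tame symbols along $C_0$ map $K_2(\da)$ onto the idele group $(\OO_{C_0}/t)^*$. Let $A$ be the quotient of this group by $k(C_0)^*$ and the finitely supported ideles. It is nonzero: take an idele which equals $1$ on one infinite set of places and differs from $1$ on another. The resulting extension by $A$ is nontrivial. Yet it has level $0$, and it splits over all the groups just listed and over all $GL_n(K_b)$.
\end{nt}

\section{The case of a finite ground field}\label{s:6}

In this section $X$ is projective over a finite field of characteristic $p$. The maps $\rho_D$ and the isomorphism \eqref{e:KS} define a homomorphism $\rho:K_2(\da)\to G$.

We need two lemmas on differential forms. Elements $y,z$ of a reduced $\mathbb F_p$-algebra $R$ form a \emph{$p$-basis} if the monomials $y^iz^j$, $0\le i,j<p$, form a basis of $R$ over $R^p$. Then $\Omega^2_R=R\,dy\wedge dz$, and the Cartier operator $\kappa$ acts on this module. We call a $2$-form \emph{logarithmic} if it is fixed by $\kappa$.

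\begin{lem}\label{l:KM}
Suppose that $R$ has a $p$-basis $y,z$ and that its stalks are local. Then $K_2(R)/p$ is generated by symbols, and $\dlog$ maps it isomorphically onto the group of logarithmic forms in $\Omega_R^2$.
\end{lem}
\begin{proof}
Passing to stalks, we may assume that $R$ is local. It is relatively perfect over the polynomial ring $\mathbb F_p[y,z]$. So its cotangent complex is the free module on $dy,dz$, and the Cartier isomorphism holds. Thus $R$ is Cartier smooth, and for local Cartier smooth rings the assertion is a theorem of Kelly and Morrow \cite[Th.~2.1 and \S\,2.2]{KM}.
\end{proof}

The lemma applies to $K_b$, to $\da_1$, and to the product of the $\ho_x$ over the regular points. It also applies to $\OO$, and to any ring obtained from $\OO$ by replacing finitely many factors $\oo_b$ with $K_b$. Indeed, let $y_C\in F$ lift a separating element of $k(C)$. Then $y_C,t_C$ is a $p$-basis of every $\oo_b$ with $b|C$, and of $\ho_x$ for almost all $x\in C$. Hence it is a $p$-basis of $\OO_C$.

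\begin{lem}\label{l:log}
Let $B$ be a complete Noetherian local domain of characteristic $p$, and let $s\ne0$ lie in its maximal ideal. Let $y,z\in B$ be a $p$-basis of $\Frac B$. Put $M=B^p[y,z]$ and $\omega_0=\dlog\{y,z\}$. Then every logarithmic form in $s^pM\omega_0$ equals $\dlog(\{a,z\}+\{y,a'\})$ for some $a,a'\in1+s^pM$.
\end{lem}
\begin{proof}
Write the form as $f\omega_0$, with $f=\sum_{0\le i,j<p} f_{ij}^py^iz^j$ and $f_{ij}\in sB$. Since $\kappa(f\omega_0)=f_{00}\omega_0$, we have $f_{00}=f\in s^2B$. Put
$$
a_1=1+\sum_{i\ne0}\sum_j i^{-1}f_{ij}^py^iz^j,\qquad a_1'=1+\sum_{j\ne0}j^{-1}f_{0j}^pz^j .
$$
Then $f\omega_0-\dlog(\{a_1,z\}+\{y,a_1'\})$ is logarithmic and lies in $s^{2p}M\omega_0$. We repeat the step with $s^2,s^4,\dots$ in place of $s$. The products $a=\prod a_l$ and $a'=\prod a_l'$ converge in $M$ and have the required property.
\end{proof}

\begin{prop}\label{p:cft}
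For every $r\ge1$ the map $\rho$ induces an isomorphism
$$
K_2(\da)/(Q+rK_2(\da))\ \cong\ G/rG .
$$
\end{prop}
\begin{proof}
By \eqref{e:KS} and proposition~\ref{p:class},
\begin{equation}\label{e:lim}
G/rG=\varprojlim_D\ K_2(\da)/(Q+V(D)+rK_2(\da)).
\end{equation}
There are countably many curves, so we can fix a cofinal chain of divisors $D_1\le D_2\le\dots$. For surjectivity it is enough to show that every sum $\sum_i\rho(\xi_i)\in G/rG$ with $\xi_i\in V(D_i)$ lies in the image of $\rho$. We lift elements of $V(D)$ to $K_2(\OO)$ by writing them as sums of the defining symbols.

\medskip
\emph{Step 1: $r$ is prime to $p$.} The last residue fields $k_b$ embed in the rings $\oo_b$, and $\prod_bk_b\subset\OO$. Let $\zeta=(\zeta_b)$ be a family of generators of the groups $k_b^*$. Let $\pi_b\in\oo_b^*$ lift a uniformizer of the residue field of $K_b$. Below, $\nu$ denotes a family of integers $\nu_b$ with finite support on each curve, so that $\pi^\nu\in\OO^*$.

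By Hensel's lemma, every element of $\OO^*$ is an $r$-th power times $\zeta^\mu\pi^\nu$ with $0\le\mu_b,\nu_b<r$. When computing with finitely many symbols, we may therefore split the set of branches into finitely many parts on which all exponents are constant.

The symbol $\{\zeta,\zeta\}=\{-1,\zeta\}$ is killed by $2$, and it is zero if $p=2$. If $p$ is odd, then $\zeta y^2+\zeta z^2=1$ for some $y,z\in\prod k_b^*$. So on each of finitely many parts an odd multiple of $\{\zeta,\zeta\}$ vanishes modulo $r$. Thus $\{\zeta,\zeta\}=0$ in $K_2(\OO)/r$. Using also $\{\pi,\pi\}=\{-1,\pi\}$, we see that every element of $K_2(\OO)/r$ has the form $\{\zeta,\pi^\nu\}$.

In particular, $\xi_i\equiv\{\zeta,\pi^{\nu_i}\}$ with $\nu_i=0$ on the curves of $D_i$. The sum $\nu=\sum\nu_i$ is finite on each curve, and $\{\zeta,\pi^\nu\}$ maps to $\sum\rho(\xi_i)$. This proves surjectivity.

Reduction modulo $t_C$, followed by the tame symbols, gives a map
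$$
\partial:K_2(\OO)/r\lto\prod_C\bigoplus_{b|C}k_b^*/r,\qquad \{\zeta,\pi^\nu\}\mapsto\zeta^\nu .
$$
It is injective: we may take $\nu$ bounded, and then $\{\zeta,\pi^\nu\}=\{\zeta^\nu,\pi^e\}$, where $e$ is the characteristic function of the support of $\nu$. Let $k_C$ be the constant field of $k(C)$, and let $\tau_C:K_2(\OO)\to k_C^*/r$ be the product of the norms of the components of $\partial$ on $C$. The sequence
$$K_2(k(C))\lto\bigoplus_{b|C}k_b^*\lto k_C^*\lto1$$
is exact \cite{Mo}, and every element of $K_2(k(C))$ is a single symbol \cite{L}. Choose one such symbol for each $C$ and lift the entries to $\da_1^*$. By the injectivity of $\partial$, we obtain for $\xi\in K_2(\OO)$:
\begin{equation}\label{e:tau}
\tau_C(\xi)=1\ \text{ for all } C\quad\Longrightarrow\quad \xi\in Q+rK_2(\da).
\end{equation}

Next consider the exact Gysin sequence in \'etale cohomology
$$
H^1(F,\Z/r)\lto\bigoplus_CH^0(k(C),\Z/r(-1))\lto H^2(X_{\rm reg},\Z/r).
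$$
The summand with index $C$ is cyclic of order $|k_C^*/r|$, and the last group is finite. Choose a finite set $S$ of curves whose summands have the same image as the whole sum. Then for every $C\notin S$ there is a character $\chi^C:G\to\Z/r$ which is unramified along the curves outside $S\cup\{C\}$ and has ramification index $|k_C^*/r|$ along $C$.

The local components of $\chi^C\rho$ are the local symbols of $\chi^C$, by corollary~\ref{c:gal}. We apply the last fact of \S\,\ref{s:2} to the multiples of $\chi^C$. It shows that $\chi^C\rho(K_2(\OO_C))$ has order $|k_C^*/r|$. By \eqref{e:tau}, the map $\chi^C\rho$ factors through $\tau_C$ on $K_2(\OO_C)$. So these two maps have the same kernel there.

Now let $\rho(\xi)\in rG$. By \eqref{e:lim} we may assume that $\xi\in K_2(\prod_{C\notin S}\OO_C)$. For $C\notin S$, only the branches on $C$ contribute to $\chi^C\rho(\xi)=0$. Hence $\tau_C(\xi)=1$ for all $C$, and \eqref{e:tau} gives injectivity.

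\medskip
\emph{Step 2: $r=p$.} For a divisor $Y$, let $\omega(-Y)$ be the sheaf of rational $2$-forms with divisor at least $Y$. Let $\Omega_1(Y)$, $\Omega_2(Y)$, $\Omega_{12}(Y)$, $\Omega_{01}$, $\Omega_{02}$ be its groups of adeles which correspond to $\da_1$, $\da_2$, $\OO$, $\da_{01}$, $\da_{02}$. Thus $\Omega_1(Y)$ and $\Omega_2(Y)$ are the products of the completed stalks over the curves and over the points. All these groups lie in $\prod_b\Omega^2_{K_b}$, where $\kappa$ and $\dlog$ are defined componentwise. For effective $Y$ we have
\begin{equation}\label{e:dlog}
\dlog V(2Y)\subset\Omega_{12}(Y),\qquad \dlog Q\subset\Omega_{01}+\Omega_{02}.
\end{equation}
The first inclusion follows by differentiation. The second holds because the derivations of $F$ have bounded poles and so preserve $\da_{01}$ and $\da_{02}$.

We prove surjectivity first. The series $\sum\dlog\xi_i$ converges $t$-adically on each curve to a logarithmic form in $\Omega^2_\OO$. By lemma~\ref{l:KM} this form is $\dlog\xi$ for some $\xi\in K_2(\OO)$. Fix $D$, take $j$ with $D_j\ge2pD$, and put $\theta=\xi-\sum_{i<j}\xi_i$. Then $\dlog\theta\in\Omega_{12}(pD)$. If $m_b=0$, then $\theta_b\in V^0(K_b)$. If $m_b>0$, we apply lemma~\ref{l:log} with $B=\oo_b$, $s=t^{m_b}$ and a $p$-basis of $\oo_b$ consisting of units. Together with lemma~\ref{l:KM} for $K_b$, it gives $\theta_b\in V^{m_b}(K_b)+pK_2(K_b)$. Hence $\rho_D(\theta)\in p\,\cl(X,D)$. So $\rho(\xi)=\sum\rho(\xi_i)$ in $G/pG$.

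For injectivity we use that adelic complexes are exact in the sheaf and compute coherent cohomology \cite{H}. Call an effective Cartier divisor $Y$ \emph{large} if $H^0(X,\omega(-Y))=H^1(X,\omega(-Y))=0$. The surface $X$ is Cohen--Macaulay, so by Serre duality all hypersurface sections of high degree are large. In particular, large divisors are cofinal. For large $Y\le Y'$, the vanishing of $H^1(X,\omega(-Y))$ gives
\begin{equation}\label{e:h1}
\Omega_{12}(Y)\cap(\Omega_{01}+\Omega_{02})=\Omega_1(Y)+\Omega_2(Y).
\end{equation}
The vanishing of $H^0(X,\omega(-Y)/\omega(-Y'))$ gives, for $\alpha\in\Omega_1(Y)$ and $\beta\in\Omega_2(Y)$,
\begin{equation}\label{e:h0}
\alpha+\beta\in\Omega_{12}(Y')\quad\Longrightarrow\quad\alpha\in\Omega_1(Y'),\ \ \beta\in\Omega_2(Y').
\end{equation}

Let $x$ be one of the finitely many singular points. Choose a $p$-basis $y,z\in\oo_x$ of $F$, a nonzero non-unit $s\in\oo_x$, and a nonzero $\delta\in\oo_x$ with $\delta\oo_x\subset\oo_x^p[y,z]$. Since $\ho_x=\oo_x\otimes_{\oo_x^p}\ho_x^p$, the pair $y,z$ is a $p$-basis of $\Frac\ho_x$, and $\delta\ho_x\subset\ho_x^p[y,z]$. We fix $Y$ such that $Y$ and $pY$ are large, and
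$$\omega(-pY)_x\subset s^p\delta\,\oo_x\dlog\{y,z\}$$
at every singular point. By lemma~\ref{l:log}, every logarithmic form in the completion of such a stalk is $\dlog$ of a sum of two symbols of units of $K_x$.

Let $\rho(\xi)\in pG$. By \eqref{e:lim} we may assume that $\xi\in V(2pY)$. Then $\eta=\dlog\xi$ lies in $\Omega_{12}(pY)$. Take a cofinal chain of large divisors $pY=Y_1\le Y_2\le\dots$. By \eqref{e:lim} and \eqref{e:dlog}, we have $\eta\in\Omega_{01}+\Omega_{02}+\Omega_{12}(Y_i)$ for every $i$. By \eqref{e:h1} there are $\alpha_i\in\Omega_1(pY)$ and $\beta_i\in\Omega_2(pY)$ such that
$$\eta-\alpha_i-\beta_i\in\Omega_{12}(Y_i).$$
By \eqref{e:h0}, $\alpha_{i+1}-\alpha_i\in\Omega_1(Y_i)$ and $\beta_{i+1}-\beta_i\in\Omega_2(Y_i)$. So both sequences converge in every completed stalk. Their limits $\alpha\in\Omega_1(pY)$ and $\beta\in\Omega_2(pY)$ satisfy $\eta-\alpha-\beta\in\Omega_{12}(Y_i)$ for all $i$. Hence $\eta=\alpha+\beta$.

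The operator $\kappa$ maps $\Omega_1(pY)$ to $\Omega_1(Y)$ and $\Omega_2(pY)$ to $\Omega_2(Y)$, and it fixes $\eta$. We apply \eqref{e:h0}, for all the pairs $Y\le Y_i$, to the equality
$$(\alpha-\kappa\alpha)+(\beta-\kappa\beta)=0 .$$
It shows that $\alpha$ and $\beta$ are logarithmic.

By lemma~\ref{l:KM}, $\alpha$ is $\dlog$ of a sum of symbols of units of $\da_1$. The same lemma treats the part of $\beta$ at the regular points, and the choice of $Y$ treats the singular points. Thus $\eta=\dlog\xi'$, where $\xi'$ is a sum of symbols of units of $\da_{01}$ and of $\da_{02}$. All their entries are units of a ring $\OO'$ obtained from $\OO$ by replacing finitely many $\oo_b$ with $K_b$. Lemma~\ref{l:KM} for $\OO'$ gives $\xi-\xi'\in pK_2(\OO')$. Hence $\xi\in Q+pK_2(\da)$.

\medskip
\emph{Step 3: general $r$.} It remains to treat $r=p^j$. The group $G$ has no $p$-torsion, because $H^2(F,\Z/p)=0$. Put $N=K_2(\da)/Q$. The exact sequence
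$$N/p^j\stackrel{p}{\lto}N/p^{j+1}\lto N/p\lto0$$
maps to the analogous sequence for $G$, in which the first arrow is injective. Step~2 and induction on $j$ finish the proof.
\end{proof}

\begin{Th}[Global Abelian correspondence]\label{t:2}
Let $X$ be a normal integral projective surface over a finite field, let $n\ge2$, and let $A$ be an Abelian group of finite exponent. The map $\chi\mapsto\chi\rho$ is an isomorphism from the group of all homomorphisms
$$\chi:\Gal(F^{\rm ab}/F)\lto A$$
onto the group of normalized central extensions of $GL_n(\da)$ by $A$ which satisfy the reciprocity laws. The extension has a level if and only if the kernel of $\chi$ is open.
\end{Th}
\begin{proof}
Let $rA=0$. The homomorphism $\chi\rho$ kills $K_2(\da_{01})$ and $K_2(\da_{02})$ by proposition~\ref{p:class}. So its extension satisfies the reciprocity laws, as in the proof of theorem~\ref{t:1}.

Conversely, a normalized extension is given by a homomorphism $\phi:K_2(\da)\to A$, and the reciprocity laws imply $\phi(Q)=0$. By proposition~\ref{p:cft}, $\phi=\chi\rho$ for a unique $\chi$. By theorem~\ref{t:1}, the extension has level $D$ exactly when $\chi$ factors through $\cl(X,D)/r$. By \eqref{e:KS}, this happens for some $D$ exactly when the kernel of $\chi$ is open.
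\end{proof}

\begin{nt}
The profinite group $G/pG$ is infinite, so it has discontinuous homomorphisms to $\Z/p$. Hence the reciprocity laws alone do not force an extension to have a level.
\end{nt}

\begin{nt}
We have removed the level condition only over finite fields and for kernels of finite exponent. We have also not used the archimedean adeles of \cite{Os1}. This is why corollary~\ref{c:gal} excludes function fields which admit an ordering; theorem~\ref{t:1} has no such restriction.
\end{nt}

\end{document}
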